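# General Solution of the Self-Consistent SO(2N)/U(N) Riccati-Hartree-Bogoliubov Equation and the Interactions for Which It Exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time dependent Riccati-Hartree-Bogoliubov (TDRHB) equation on SO(2N)/U(N) with its Hartree, Fock and pairing fields all determined self-consistently. For an arbitrary separable force, and for a larger two-term family, we solve it for every N, every initial state and all times, provided that the one-body term commutes with the force. The solution is a Möbius transformation built from block Toeplitz matrices, and it is meromorphic in time. We then determine all density-density interactions with this property. For N ≥ 5 and a diagonal one-body term, all solutions are meromorphic if and only if certain 3×3 determinants of the couplings vanish. This condition is solved completely, with no genericity assumption. It remains necessary when hopping and pairing terms are added. For N ≥ 4, almost no two-body Hamiltonian admits a meromorphic general solution.

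**Keywords:** Hartree-Bogoliubov theory; SO(2N) Lie algebra; matrix Riccati equation; Lax pair; Kovalevskaya property

**Mathematics Subject Classification:** 81R12, 81V35, 37J35, 34M35

## 1 Introduction

The time dependent Hartree-Bogoliubov theory replaces the motion of an interacting fermion system by a classical motion on the coset space SO(2N)/U(N), where N is the number of single-particle levels [1]. In the coset variable $q$ this motion obeys a matrix Riccati equation, whose coefficients $F$ and $D$ themselves depend on $q$.

Nishiyama and da Providência [2] gave a solution of this TDRHB equation as a Möbius transformation. They assume $FD=D\bar F$ and verify the equation at $t=0$, so their formula describes the motion when $F$ and $D$ stay constant. For prescribed coefficients the Möbius solution is classical and needs no such assumption [3, 4]. The difficulty lies in the self-consistency.

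This difficulty has been overcome for the reduced BCS force with the exchange term dropped, first by soliton solutions [5] and then in general by hyperelliptic functions [6]. Later work by the authors of [2] treats the self-consistent field through integrability conditions and perturbation theory [7]. With exchange retained, the equation is usually integrated numerically [8]. We know of no earlier general solution of the full equation for a family of interactions with nontrivial exchange dynamics and arbitrary N, and of no classification of the solvable interactions.

We obtain both. Theorem 1 gives the general solution for separable forces and for a two-term extension. Theorem 2 lists all density-density interactions for which the solutions are meromorphic in time. Corollary 3 shows that no meromorphic formula can cover all two-body Hamiltonians once N ≥ 4.

The tools come from the theory of tops. The Lax matrix is that of Manakov and of Mishchenko and Fomenko [9], and its integration by factorization is due to Reyman and Semenov-Tian-Shansky and to Adler and van Moerbeke [10]. The new point on this side is that the quadratic constraint defining the coset space brings the exchange fields of a two-term family of two-body forces into this Lax form.

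For the converse we follow the method of Kovalevskaya and Lyapunov. The closest result is Haine's theorem [11]: under a nondegeneracy assumption, single-valuedness of the solutions on all of $so(n)$ forces a diagonal metric to be of Manakov type. That theorem does not apply here, because our phase space is one singular orbit and the coefficients have a different symmetry. We use instead a cubic identity among the couplings of five levels, which also makes a nondegeneracy assumption unnecessary.

The plan is the following. In §2 we recall the self-consistent equation. In §3 we continue it to complex time. In §4 we treat four- and five-level models, which yield the necessary conditions. In §5 we give the general solution and the classification. The last section contains remarks and open problems. The Appendices contain a lemma on meromorphic continuation and the solution of the determinant condition.

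## 2 Brief summary of SO(2N) coherent states and the self-consistent TDRHB equation

We put $\hbar=1$. Let $\psi_j=c_j$, $\psi_{-j}=c_j^\dagger$ and $n_j=c_j^\dagger c_j$ for $j=1,\dots,N$. The indices $a,b$ run over $I=\{1,\dots,N,-1,\dots,-N\}$. The matrices with $X_{-b,-a}=-X_{ab}$ form the Lie algebra $\mathfrak g=so(2N,\mathbb C)$, and each defines a one-body operator
$$\hat X=\tfrac12\sum_{a,b}X_{ab}\,\psi_a^\dagger\psi_b .$$

In the coherent state proportional to $\exp(\frac12\sum q_{jk}c_j^\dagger c_k^\dagger)|0\rangle$, the generalized density matrix $W_{ab}=\langle\psi_b^\dagger\psi_a\rangle$ is the orthogonal projector on the column space of $\binom q{1}$. We use
$$Z=W-\tfrac12\in\mathfrak g,\qquad Z^2=\tfrac14 .\tag{2.1}$$

By Wick's theorem the energy $E=\langle H\rangle$ of a two-body Hamiltonian is a quadratic polynomial on $\mathfrak g$. The mean field $\mathcal F(Z)\in\mathfrak g$ is defined by $dE=\frac12\operatorname{tr}(\mathcal F\,dZ)$, and the equation of motion is [1, 2]
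$$i\dot Z=[\mathcal F(Z),Z],\qquad \mathcal F=\begin{pmatrix}F&D\\-\bar D&-\bar F\end{pmatrix}.\tag{2.2}$$
In the coset variable it becomes the TDRHB equation
$$i\dot q=D+Fq+q\bar F+q\bar Dq .\tag{2.3}$$

For $A\in\mathfrak g$, Wick's theorem gives $\langle\hat A\rangle=\frac12\operatorname{tr}AZ$ and
$$\langle\hat A^2\rangle=\tfrac14(\operatorname{tr}AZ)^2-\tfrac12\operatorname{tr}(AZAZ)+\tfrac18\operatorname{tr}A^2 .$$
Hence the separable force $\frac12\hat A^2$ contributes to $\mathcal F$ the term
$$\tfrac12\operatorname{tr}(AZ)\,A-AZA .\tag{2.4}$$
The second part is the exchange field.

We also consider a density-density interaction with an arbitrary one-body term, which may contain hopping and pairing:
$$H=\hat h+\sum_{j<k}V_{jk}\,(n_j-\tfrac12)(n_k-\tfrac12).\tag{2.5}$$
Put $V_{kj}=V_{jk}$, $V_{jj}=0$ and $V_{ab}=\operatorname{sgn}a\,\operatorname{sgn}b\;V_{|a||b|}$. For $A=\operatorname{diag}(x,-x)$ the operator $\frac12\hat A^2$ has the form (2.5), up to a constant, with $V_{jk}=x_jx_k$. By (2.4) and linearity in $V$,
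$$\mathcal F(Z)=h+\mathcal D(Z)-V\circ Z,\qquad \mathcal D(Z)_{ab}=\tfrac12\delta_{ab}\sum_{c\in I}V_{ac}Z_{cc},\tag{2.6}$$
where $\circ$ is the entrywise product. No term of the mean field is neglected in this paper.

## 3 Complex time and the nilpotent limit of the coset space

Let $\mathcal O$ be the orbit of the vacuum value of $Z$ under $SO(2N,\mathbb C)$. It is a connected complex manifold, and its Hermitian points form the coset space. Equation (2.2) defines a holomorphic vector field on $\mathcal O$, even when the coefficients of $H$ are complex.

We call $H$ **meromorphic** if, for every initial value in $\mathcal O$, the solution $Z(t)$ continues to a meromorphic function on the whole $t$ plane. For physical states, $Z(t)$ is meromorphic exactly when $q(t)$ is, since $Z$ is rational in $q(t)$ and $\overline{q(\bar t)}$, and $q$ is rational in $Z$. Thus any general solution by a Möbius transformation with entire or meromorphic coefficients, such as the formula of [2], requires this property at physical initial states.

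The next lemma shows that the use of complex initial values loses nothing. It is of the classical Hartogs–Rothstein type, and Appendix A recalls the proof.

**Lemma 1.** *Let $\Omega$ be a connected complex manifold and let $f(t,\omega)$ be holomorphic near $\{0\}\times\Omega$. The set of $\omega$ for which $f(\cdot,\omega)$ continues meromorphically to $\mathbb C$ is either all of $\Omega$ or locally pluripolar.*

A pluripolar set has no interior, and it meets $\mathbb R^d\subset\mathbb C^d$ in a set of measure zero. Applying the lemma to the entries of $Z(t)$, we obtain two rules.

**(R1)** If $H$ is not meromorphic, then $q(t)$ is not meromorphic for almost every physical initial state.

**(R2)** If $H_\epsilon$ depends holomorphically on $\epsilon\in\mathbb C$ and is meromorphic for $\epsilon\ne0$, then $H_0$ is meromorphic.

We next describe the motion at infinity. A *signed set* is a subset $S\subset I$ containing no pair $a,-a$. For an $S\times S$ matrix $z$, let $\iota(z)\in\mathfrak g$ have the entries $z_{ab}$ at $(a,b)$ and $-z_{ab}$ at $(-b,-a)$ for $a,b\in S$, and zeros elsewhere. Consider the equation
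$$\frac{dz}{d\tau}=[V\circ z,z],\qquad z_{aa}=0 .\tag{3.1}$$

**Lemma 2.** *Let the Hamiltonian (2.5) be meromorphic. Let $S$ be a signed set of five elements, or let $N=4$ and $S=\{1,2,3,4\}$. Let $z(\tau)$ be a solution of (3.1) with $z^2=0$ and rank two, which can be continued from $\tau=1$ once around the unit circle. Then $z$ returns to its initial value, and*
$$\oint[h,\iota(z)]_{aa}\,d\tau=0\qquad(a\in I).\tag{3.2}$$

*Proof.* For $\epsilon\neq0$ the function $Y(\tau)=\epsilon Z(-i\epsilon\tau)$ lies in $\epsilon\mathcal O$ and satisfies
$$Y'=[V\circ Y-\mathcal D(Y)-\epsilon h,\;Y].\tag{3.3}$$
The function $\iota(z(\tau))$ solves (3.3) with $\epsilon=0$.

We claim that $\iota(z(1))$ is a limit of points of $\epsilon\mathcal O$ as $\epsilon\to0$. Let $J$ be $+1$ on the image of $z(1)$ and $-1$ on a complement. Then $J$ anticommutes with $z(1)$, so
$$(z(1)\pm\epsilon J/2)^2=\epsilon^2/4 .$$
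Apply $\iota$, and give the remaining levels $\epsilon$ times their vacuum values. The result is conjugate under $GL(S)$ to $\epsilon$ times the $Z$ of an occupation-number state. For $|S|=5$ the two signs give opposite particle-number parities, so one of them lies in $\epsilon\mathcal O$. For $N=4$ the state has two particles and is even. This proves the claim.

Let $Y_\epsilon$ be the solutions of (3.3) with these values at $\tau=1$. They converge to $\iota(z)$ uniformly along the circle. Each is meromorphic in the plane and so returns to its initial value. Hence $z$ does too.

Finally, the symmetry of $V$ gives $(Y_\epsilon)'_{aa}=-\epsilon[h,Y_\epsilon]_{aa}$. Thus $\oint[h,Y_\epsilon]_{aa}d\tau=0$, and (3.2) follows in the limit. ∎

The substitution
$$V_{ab}\to V_{ab}+s_a+s_b\qquad(a,b\in S)\tag{3.4}$$
adds $[\operatorname{diag}(s),z^2]$ to the right side of (3.1). It has no effect when $z^2$ is a scalar.

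## 4 Four- and five-level models

In this section $V$ is real. We rename the elements of a signed set as $0,1,2,3,4$, and $(k,l,m)$ denotes a cyclic permutation of $(1,2,3)$.

### 4.1 Four levels

For the quadruple $0,1,2,3$ put
$$u_k=V_{0k}+V_{lm},\qquad \Delta=(u_1-u_2)(u_2-u_3)(u_3-u_1).$$
The differences $u_k-u_l$ are invariant under (3.4). Using (3.4) we arrange that $V_{0k}=V_{lm}=u_k/2$.

Identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$. Take as basis the singlet $e_0$ and $e_k=(\sigma_k\otimes1)e_0$, where the $\sigma_k$ are the Pauli matrices. In this basis:

- $\sigma_k\otimes1$ has nonzero entries exactly at the positions $0k$, $k0$, $lm$, $ml$;
- $-\sigma_k\otimes\sigma_k$ is diagonal, with $+1$ at $0,k$ and $-1$ at $l,m$.

For $z=\sum y_k\,\sigma_k\otimes1$, equation (3.1) therefore becomes the Euler top
$$y_k'=i(u_l-u_m)\,y_ly_m .\tag{4.1}$$

The same reduction applies to physical states. Take $N=4$, $h=0$ and $Z=\iota(z)$, with real $y_k$ and $\sum y_k^2=\frac14$. Then (2.2) reads $\dot y_k=-(u_l-u_m)y_ly_m$. For $\Delta\neq0$ its generic solutions are Jacobi elliptic functions, which have poles. A constant mean field always gives an entire $Z(t)$, so it cannot describe even this motion.

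For $\Delta\ne0$, equation (4.1) has the solution $y_k=\gamma_k/\tau$, where
$$\gamma_k^2=\frac1{(u_k-u_l)(u_k-u_m)},\qquad \gamma_1\gamma_2\gamma_3=-\frac i\Delta .\tag{4.2}$$
These conditions are compatible, and they give $\sum\gamma_k^2=0$ and $\sum u_k^2\gamma_k^2=1$. The matrix $\nu=\sum\gamma_k\sigma_k$ is nonzero with $\nu^2=0$. So $z=(\nu\otimes1)/\tau$ has rank two and square zero, and all its off-diagonal entries are nonzero.

**Proposition 1.** *Let $N\ge5$ and let the Hamiltonian (2.5) be meromorphic. If $a$ and $b$ are distinct members of a signed quadruple with $\Delta\ne0$, then $h_{ab}=0$. The same holds for $N=4$ and the quadruple $\{1,2,3,4\}$.*

*Proof.* Equation (3.1) is invariant under conjugation by $\operatorname{diag}(\lambda_a)$. Apply Lemma 2 to the conjugates of the solution above, bordered by a zero row and column if $N\geq5$. With $\tilde\nu=\nu\otimes1$, equation (3.2) becomes
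$$\sum_b\Big(h_{ab}\,\tilde\nu_{ba}\,\frac{\lambda_b}{\lambda_a}-\tilde\nu_{ab}\,h_{ba}\,\frac{\lambda_a}{\lambda_b}\Big)=0$$
for all nonzero $\lambda_a$. The monomials in $\lambda$ are linearly independent, so $h_{ab}=0$. ∎

We call $V$ **regular** if every pair $a,b\in I$ with $|a|\ne|b|$ belongs to a signed quadruple with $\Delta\neq0$. Regular matrices form an open dense set.

### 4.2 Five levels

Let $\Delta\neq0$. We add the level $4$ and seek a solution of the form
$$z=\begin{pmatrix}(\nu\otimes1)/\tau&\eta\otimes\phi(\tau)\\0&0\end{pmatrix},\tag{4.3}$$
where $\eta$ spans $\ker\nu=\operatorname{im}\nu$. This matrix has rank two and square zero.

The combinations
$$w_k=V_{04}+V_{k4}-V_{l4}-V_{m4}-V_{0k}+V_{lm}$$
are invariant under (3.4). In the normalization $V_{0k}=V_{lm}$ we have
$$\operatorname{diag}(V_{a4})_{a=0}^3=\text{const}-\tfrac14\sum_k w_k\,\sigma_k\otimes\sigma_k .$$
Put $\theta=\frac12\sum u_k\gamma_k\sigma_k$. The last column $\xi=\eta\otimes\phi$ must satisfy
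$$\tau\xi'=(\theta\otimes1)\xi-(\nu\otimes1)\operatorname{diag}(V_{a4})\,\xi .$$
Equation (4.1) says that $[\theta,\nu]=-\nu$. Since $\theta$ is traceless, this gives $\theta\eta=-\frac12\eta$. Also $\nu\sigma_k\eta=(2\gamma_k-\sigma_k\nu)\eta=2\gamma_k\eta$. Hence (4.3) solves (3.1) exactly when
$$\tau\phi'=\Big(-\tfrac12+\tfrac12\sum_k w_k\gamma_k\sigma_k\Big)\phi .$$
There is thus a nonzero solution proportional to
$$\tau^{-1/2+\sqrt\kappa},\qquad \kappa=\tfrac14\sum_k w_k^2\gamma_k^2 .\tag{4.4}$$

To evaluate $\kappa$, let $\operatorname{Alt}$ denote the signed sum over the 120 permutations of the five levels, and put
$$C=\tfrac12\operatorname{Alt}(V_{01}V_{12}V_{23}).$$
The cubic $C$ is invariant under (3.4). Indeed, each term of the first variation of $V_{01}V_{12}V_{23}$ is fixed by some transposition, and is therefore annihilated by $\operatorname{Alt}$.

We may thus compute in the normalization $V_{a4}=0$. With $p_k=V_{0k}V_{lm}$ we then have
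$$w_k^2=u_k^2-4p_k,\qquad C=\det(1,u_k,p_k)_{k=1}^3,\qquad \Delta=\det(1,u_k,u_k^2)_{k=1}^3 .$$
By (4.2), $\sum p_k\gamma_k^2=C/\Delta$. Therefore
$$\kappa=\frac14-\frac C\Delta .\tag{4.5}$$

The decisive fact is the polynomial identity
$$\operatorname{Alt}\Delta=48\,C .\tag{4.6}$$
To prove it, note that the permutations of the levels $1,2,3$ permute the $u_k$ in the same way. The Vandermonde expansion of $\Delta$ then gives $\operatorname{Alt}\Delta=6\operatorname{Alt}(u_2u_3^2)$. Now
$$u_2u_3^2=(V_{02}+V_{13})(V_{03}^2+V_{12}^2)+2V_{30}V_{02}V_{21}+2V_{03}V_{31}V_{12}.$$
Each monomial in the first product omits two levels and is annihilated by $\operatorname{Alt}$. The last two monomials are even permutations of $V_{01}V_{12}V_{23}$. Hence $\operatorname{Alt}(u_2u_3^2)=8C$, which proves (4.6).

For five distinct levels $e,f,j,k,l\in\{1,\dots,N\}$, define
$$[ef|jkl]=\det\begin{pmatrix}V_{ej}&V_{ek}&V_{el}\\V_{fj}&V_{fk}&V_{fl}\\V_{kl}&V_{jl}&V_{jk}\end{pmatrix}.$$

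**Proposition 2.** *Let $N\geq5$. If the Hamiltonian (2.5) is meromorphic for some $h$, then*
$$[ef|jkl]=0\quad\text{for all distinct }e,f,j,k,l.\tag{4.7}$$

*Proof.* Suppose that $C\neq0$ for some signed set. Since $C$ is alternating, (4.6) shows that the average of $\Delta/C$ over the 120 orderings of the set is $2/5$. So $\Delta/C>0$ for some ordering, and for that ordering $\kappa<\frac14$ by (4.5).

The exponent in (4.4) then lies in $[-\frac12,0)$ or is not real. The solution (4.3) is multivalued, contrary to Lemma 2. Thus $C=0$ for every signed set.

Now take five levels with arbitrary signs $\varepsilon_j=\pm1$. The signs multiply the monomial $V_{ej}V_{jk}V_{kf}$ by $\varepsilon_e\varepsilon_f$. The coefficient of $\varepsilon_e\varepsilon_f$ in $C$ is $\pm[ef|jkl]$. The ten functions $\varepsilon_e\varepsilon_f$ of the signs are linearly independent, so each coefficient vanishes. ∎

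## 5 General solution of the SO(2N)/U(N) TDRHB equation

### 5.1 The solution

Let $A,h\in\mathfrak g$ commute, let $\alpha,\beta\in\mathbb C$, and consider
$$H=\hat h+\frac\alpha2\,\hat A^2+\frac\beta2\,\big(\widehat{A^{-1}}\big)^2 .\tag{5.1}$$
If $\beta=0$, the matrix $A$ need not be invertible, and all terms containing $\beta$ are omitted. That case is an arbitrary separable force, and $\hat A$ may contain pair creation and annihilation operators.

From the initial value $Z_0\in\mathcal O$ form the matrices
$$M=h+\frac\alpha2\operatorname{tr}(AZ_0)A+\frac\beta2\operatorname{tr}(A^{-1}Z_0)A^{-1},$$
$$\Phi(\lambda)=\beta\lambda^2(Z_0+\lambda A)^{-1}-\alpha\lambda^{-2}(Z_0+\lambda A)^3 .\tag{5.2}$$
Choose $\Lambda>0$ so that $\Phi$ is holomorphic for $\Lambda\le|\lambda|<\infty$. For $\beta\neq0$ we take $\Lambda>\|A^{-1}Z_0\|$. Define
$$\varphi_m(t)=\frac1{2\pi i}\oint_{|\lambda|=\Lambda}e^{it\Phi(\lambda)}\frac{d\lambda}{\lambda^{m+1}},\qquad T_n(t)=\big(\varphi_{k-j}(t)\big)_{j,k=0}^n .\tag{5.3}$$
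The matrix $T_n$ is block Toeplitz, with blocks of size $2N$.

**Theorem 1.** *The Hamiltonian (5.1) is meromorphic. If $H$ and $Z_0$ are Hermitian, the limit*
$$g(t)=\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}=e^{-itM}\lim_{n\to\infty}\big(T_n(t)^{-1}\big)_{00}\tag{5.4}$$
*exists for every real $t$, where $(\ )_{00}$ denotes the upper left $2N\times2N$ block. The solution of (2.2) is $Z(t)=g(t)Z_0\,g(t)^{-1}$. The general solution of the self-consistent TDRHB equation is*
$$q(t)=\big(g_{11}\,q(0)+g_{12}\big)\big(g_{21}\,q(0)+g_{22}\big)^{-1},\tag{5.5}$$
*apart from the isolated times at which the coordinate $q$ is infinite.*

*Proof.* **The direct field.** By (2.4),
$$\mathcal F(Z)=M(Z)-\alpha AZA-\beta A^{-1}ZA^{-1},$$
where $M(Z)$ is $M$ with $Z$ in place of $Z_0$. The matrix $M(Z)$ commutes with $A$, and cyclicity of the trace gives $\operatorname{tr}(A^pZA^p[Z,A^{r}])=0$ for $p,r=\pm1$. Hence
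$$i\frac d{dt}\operatorname{tr}(A^rZ)=\operatorname{tr}(\mathcal F[Z,A^r])=0,$$
and $M(Z)=M$ is constant. Writing $Z=e^{-itM}Ye^{itM}$, we obtain
$$i\dot Y=-[\alpha AYA+\beta A^{-1}YA^{-1},\;Y],\qquad Y(0)=Z_0 .\tag{5.6}$$

**The exchange field.** Let $L_t=Y(t)+\lambda A$, and let $\Phi_t$ be (5.2) with $Y(t)$ in place of $Z_0$. At infinity $\Phi_t=P_t+O(1/\lambda)$, where
$$P_t=\lambda(\beta A^{-1}-\alpha A^3)+B,\qquad B=-\beta A^{-1}YA^{-1}-\alpha(A^2Y+AYA+YA^2).$$
The constraint $Y^2=\frac14$ gives
$$[A^2Y+YA^2,Y]=[A^2,Y^2]=0 .$$
So (5.6) is the equation $i\dot Y=[B,Y]$. The terms of order $\lambda^2$ and $\lambda$ in $[\Phi_t,L_t]=0$ show that $[P_t,L_t]=[B,Y]$. Therefore
$$i\dot L_t=[P_t,L_t].$$

**Factorization.** Let $t$ range over a disc about $0$, or a real interval containing $0$, on which the solution exists. Define $\Gamma(t,\lambda)$ by
$$i\partial_t\Gamma=P_t\Gamma,\qquad \Gamma(0,\lambda)=1 .$$
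It is entire in $\lambda$ and invertible. We have $L_t=\Gamma L_0\Gamma^{-1}$, and hence
$$\Phi_t=\Gamma\Phi\Gamma^{-1},\qquad Y(t)=\Gamma(t,0)Z_0\Gamma(t,0)^{-1}.$$

Put $\Gamma_-=\Gamma e^{it\Phi}$. Then
$$i\partial_t\Gamma_-=P_t\Gamma_--\Gamma_-\Phi=(P_t-\Phi_t)\Gamma_- .$$
The coefficient $P_t-\Phi_t$ is holomorphic for $|\lambda|\ge\Lambda$ and vanishes at infinity. So $\Gamma_-$ is holomorphic and invertible there, including at infinity, where it equals $1$. Thus
$$e^{it\Phi}=\Gamma^{-1}\Gamma_- .\tag{5.7}$$

**Toeplitz operators.** For a matrix function $f=\sum f_m\lambda^m$ on $|\lambda|=\Lambda$, let
$$\mathbb T[f]=(\Lambda^{k-j}f_{k-j})_{j,k\ge0}$$
act on $\ell^2$, and put $\mathbb T(t)=\mathbb T[e^{it\Phi}]$. By (5.7), $\mathbb T(t)=\mathbb T[\Gamma^{-1}]\,\mathbb T[\Gamma_-]$. The first factor is upper triangular, the second is lower triangular, and both are invertible. Hence
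$$\mathbb T(t)^{-1}=\mathbb T[\Gamma_-^{-1}]\,\mathbb T[\Gamma],\qquad \big(\mathbb T(t)^{-1}\big)_{00}=\Gamma(t,0).\tag{5.8}$$

The operator $\mathbb T(t)\mathbb T(-t)-1$ is a product of Hankel operators with continuous symbols. It is compact, entire in $t$, and zero at $t=0$. By the analytic Fredholm theorem,
$$\mathbb T(t)^{-1}=\mathbb T(-t)\big(\mathbb T(t)\mathbb T(-t)\big)^{-1}$$
continues meromorphically to $\mathbb C$. By (5.8) so do $\Gamma(t,0)$ and $Z(t)$. This proves the first assertion.

**Finite sections.** For Hermitian data the solution exists for all real $t$, because the coset space is compact. We use the theorem of Gohberg and Feldman [12]:

> If a continuous matrix symbol and its reflection on the circle both define invertible Toeplitz operators, then the large finite sections are invertible, and their inverses converge strongly to the inverse operator.

The operator $\mathbb T(t)$ is invertible by (5.8). Equation (5.7) at time $-t$ gives $e^{it\Phi}=\Gamma_-(-t,\lambda)^{-1}\Gamma(-t,\lambda)$. This factorization in the opposite order shows in the same way that the reflected operator is invertible.

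The finite sections of $\mathbb T(t)$ are conjugate to $T_n(t)$ by $\operatorname{diag}(\Lambda^j)$, which leaves the $00$ block of the inverse unchanged. So the limit (5.4) exists and equals $e^{-itM}\Gamma(t,0)$. Finally, $g(t)$ maps the range of $W(0)$ onto that of $W(t)$, and this is (5.5). ∎

For $A=0$ we get $g=e^{-ith}$ with arbitrary $h$. This contains the constant-field solution of [2], without the condition $FD=D\bar F$.

**Uncoupled groups.** The constraint $Y^2=\frac14$ was used only for the term in $\alpha$. This allows one extension. Split the levels into groups, let $h$ be diagonal, and let $A_s$ be diagonal and invertible on the group $s$. Take the interaction $\frac12\sum_s\beta_s(\widehat{A_s^{-1}})^2$. The initial state may correlate different groups.

The mean field is block diagonal, and each diagonal block of $Y$ obeys (5.6) by itself, with $\alpha=0$ and $\beta=\beta_s$. The proof then applies block by block. So this Hamiltonian is meromorphic, and (5.5) holds with $g$ the direct sum of the matrices (5.4), each formed from the corresponding diagonal block of $Z_0$.

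### 5.2 Classification

Consider the following interactions, up to a renumbering of the levels. The parameters may be complex, all $x_j$ are nonzero, and $\varepsilon_j=\pm1$.

- **(a)** $V_{jk}=\alpha x_jx_k+\beta/(x_jx_k)$.
- **(b)** $V_{jk}=\varepsilon_j\varepsilon_k(\zeta_j+\zeta_k)$.
- **(c)** $V_{1j}=\beta/x_j$ and $V_{jk}=\alpha x_jx_k$ for $j,k\ge2$.
- **(d)** $V_{1j}=\beta/x_j$ and $V_{2j}=\alpha x_j$ for $j\ge3$, with all other couplings zero.
- **(e)** The levels split into mutually uncoupled groups, each of type (a) or (c) with $\alpha=0$.

**Theorem 2.** *Let $N\ge5$, and let $H$ be the Hamiltonian (2.5) with $V$ real.*

1. *If $h$ is diagonal, the following are equivalent: $H$ is meromorphic; $V$ satisfies (4.7); $V$ is of one of the types (a)–(e).*
2. *If $V$ violates (4.7), then $H$ is not meromorphic for any $h$.*
3. *If $V$ is regular, then $H$ is meromorphic if and only if $V$ satisfies (4.7) and $h$ is diagonal.*

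*For a Hermitian $H$ that is not meromorphic, $q(t)$ fails to be meromorphic for almost every physical initial state.*

*Proof.* Part 2 is Proposition 2. Appendix B shows that (4.7) implies one of (a)–(e). For part 1 it remains to show that these types are meromorphic when $h$ is diagonal.

Type (a) is (5.1) with $A=\operatorname{diag}(x,-x)$, up to a constant. Types (b), (c) and (d) are the values at $\epsilon=0$ of entire families which are of type (a) for $\epsilon\ne0$:

| Type | Parameters used in (a) |
|---|---|
| (b) | $x_j=\varepsilon_je^{\epsilon\zeta_j}$, $\alpha=-\beta=1/(2\epsilon)$ |
| (c) | $x_1=\epsilon$, with $\beta$ replaced by $\epsilon\beta$ |
| (d) | $x_1=\epsilon$, $x_2=1/\epsilon$, with $(\alpha,\beta)$ replaced by $(\epsilon\alpha,\epsilon\beta)$ |

They are meromorphic by (R2). Type (e) follows from the case of uncoupled groups, by taking the limit for (c) in each group that requires it.

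Part 3 follows from parts 1 and 2 and Proposition 1. The last statement is (R1). ∎

The limits in the table can be taken through real $V$. By continuous dependence on parameters, they also give the solutions for types (b)–(e) as limits of (5.5).

For $N\le4$ and diagonal $h$, every $V$ is meromorphic. For $N\le3$ it is of type (e). For $N=4$ we have $(n_3-\frac12)(n_4-\frac12)=(n_1-\frac12)(n_2-\frac12)$ on even states, and similarly for the other pairings. So $V$ may be replaced by an interaction involving only the couplings $V_{1j}$, which is again of type (e).

**Corollary 1.** *Let $N\ge5$, let $A\in\mathfrak g$ be Hermitian with simple spectrum, and let $\chi\ne0$ be real. Then $\hat h+\chi\hat A^2$ is meromorphic if and only if $[h,A]=0$.*

*Proof.* A Bogoliubov transformation brings $A$ to the form $\operatorname{diag}(x,-x)$. For any signed quadruple, $u_1-u_2=2\chi(x_0-x_3)(x_1-x_2)\neq0$, and likewise for the other differences. So $V$ is regular, and Theorem 2 applies. ∎

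**Corollary 2.** *Let $N\ge5$. For the nearest-neighbour interaction on a chain or ring, and for $V_{jk}=1/|j-k|$, no one-body term makes $H$ meromorphic.*

*Proof.* In the first case $[14|235]=V_{12}V_{23}V_{34}\ne0$. In the second case $[15|234]=2/9$. ∎

**Corollary 3.** *For $N\le3$ every two-body Hamiltonian is meromorphic. For $N\ge4$, almost every number-conserving two-body Hamiltonian has a non-meromorphic $q(t)$ for almost every initial state.*

*Proof.* The case $N\le3$ is a standard fact about spinors. The product of all $2N$ Majorana operators is constant on even states, so there every quartic monomial equals one of degree at most two. The motion is then generated by a constant $h$.

For $N\ge4$, take a regular $V$ and a hopping term with $h_{12}\neq0$ such that the quadruple $\{1,2,3,4\}$ has $\Delta\ne0$. By Proposition 1 this Hamiltonian is not meromorphic. Now apply Lemma 1, with $\Omega$ the product of $\mathcal O$ and the complexified space of number-conserving two-body Hamiltonians. ∎

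## 6 Concluding remarks and further outlook

The Möbius form of the solution survives full self-consistency for the Hamiltonians (5.1). The exponential of a constant mean field is replaced by the matrix (5.4), which is determined explicitly by the initial state. Among density-density interactions, the determinants (4.7) mark the exact range of meromorphic general solutions. Apart from uncoupled groups and limiting cases, that range is the family $V_{jk}=\alpha x_jx_k+\beta/(x_jx_k)$.

The classified Hamiltonians are diagonal in an occupation-number basis. The elliptic motion of §4.1 and the higher transcendence of (5.4) are therefore produced by the exchange field of the variational approximation. They may serve as exact tests for numerical Hartree-Bogoliubov codes.

Two questions are not settled here. The first concerns interactions that satisfy (4.7) but are not regular, combined with a non-diagonal $h$. The Hubbard model is such a case, since its on-site interaction is of type (e). The second is whether a violation of (4.7) also excludes Liouville integrability. We have proved only that it excludes meromorphic solutions for almost all initial states.

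## Appendix A. Meromorphic continuation with parameters

We prove Lemma 1. The argument is known in several complex variables; see [15] for a version of it.

Write $f=\sum f_n(\omega)t^n$. Let $R_k(\omega)$ be the radius of the largest disc about $0$ to which $f(\cdot,\omega)$ continues meromorphically with at most $k$ poles, counted with multiplicity. Hadamard's theorem [13] states that
$$U_m(\omega):=\frac1m\limsup_{n\to\infty}\frac1n\log\big|\det(f_{n+j+k}(\omega))_{j,k=0}^{m-1}\big|=-\frac1m\sum_{k=0}^{m-1}\log R_k(\omega).$$
So $U_m$ decreases with $m$, and $f(\cdot,\omega)$ is meromorphic on $\mathbb C$ exactly when $U_m(\omega)\to-\infty$.

The functions under the upper limit are plurisubharmonic or identically $-\infty$. By Cauchy's estimates they are locally bounded above, uniformly in $n$. By the theorem of Bedford and Taylor on negligible sets [14], the upper regularization $U_m^*$ is plurisubharmonic or identically $-\infty$, and it equals $U_m$ outside a locally pluripolar set.

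Let $U$ be the decreasing limit of the $U_m^*$. If $U\equiv-\infty$, then $U_m\le U_m^*$ tends to $-\infty$ everywhere. Otherwise $U$ is plurisubharmonic, and $\lim U_m=U>-\infty$ outside a countable union of locally pluripolar sets. ∎

## Appendix B. Solution of the determinant condition

Let $N\ge5$, and let the real matrix $V$ satisfy (4.7). We show that $V$ is of one of the types (a)–(e). Both (4.7) and the list are invariant under sign changes $V_{jk}\to\varepsilon_j\varepsilon_kV_{jk}$.

### B.1 Uncoupled groups

Suppose first that
$$V_{jk}(V_{ej}V_{fk}-V_{ek}V_{fj})=0\quad\text{for all distinct }e,f,j,k.\tag{B.1}$$
Join two levels when their coupling is nonzero. A connected component with no path on four vertices is a single level, a star or a triangle. A star is of type (c) with $\alpha=0$, and a triangle is of type (a) with $\alpha=0$.

If $e,j,k,f$ is a path, (B.1) gives $V_{ej}V_{fk}=V_{ek}V_{fj}\neq0$. Then $j,e,k,f$ is also a path, and so $V_{ej}V_{fk}=V_{jk}V_{ef}$. Thus the four levels of any such path are mutually coupled, and their three products are equal.

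It follows that a level coupled to one member of a complete subgraph on at least four levels is coupled to all of them. The component is therefore complete. Equality of the three products for every quadruple gives $V_{jk}=\beta/(x_jx_k)$ on it. Hence $V$ is of type (e).

### B.2 Linear relations

Now suppose that (B.1) fails. For $j\geq3$ put
$$\rho_j=(X_j,Y_j)=(V_{1j},V_{2j}),\qquad \tilde\rho_j=(Y_j,X_j).$$
After renumbering, $v=V_{12}\ne0$ and $\rho_3,\rho_4$ are linearly independent.

Fix $e\geq3$. The equations $[jk|12e]=0$ say that the nonzero vector $(\tilde\rho_e,v)$ and the vectors $(\rho_j,V_{je})$, for $j\ge3$ and $j\ne e$, lie in a plane. Call $e$ *exceptional* if $\tilde\rho_e$ and these $\rho_j$ do not span $\mathbb R^2$. If $e$ is not exceptional, the plane is the graph of a linear form $\ell_e$, and
$$V_{je}=\ell_e(\rho_j)\quad(j\ge3,\ j\ne e),\qquad v=\ell_e(\tilde\rho_e).\tag{B.2}$$

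No $e\geq5$ is exceptional, so $\rho_e\ne0$ for all $e\ge3$. The levels $3$ and $4$ are not both exceptional, since $\rho_5$ cannot be parallel to both $\rho_3$ and $\rho_4$.

We shall show that either $V$ is of type (c) or (d), or there is a symmetric form $\mathsf b=\begin{pmatrix}p&r\\r&s\end{pmatrix}$ such that
$$V_{jk}=\mathsf b(\rho_j,\rho_k),\qquad Q(\rho_j):=\mathsf b(\rho_j,\tilde\rho_j)=v\qquad(j,k\ge3,\ j\neq k),\tag{B.3}$$
$$\Theta:=r+v\det\mathsf b=0 .\tag{B.4}$$

One formula will be used twice. Let $\rho=(X,Y)$ with $X^2\neq Y^2$, and suppose that $\mathsf b(\rho,\rho)=K'$, $\mathsf b(\rho,\tilde\rho)=v$ and $\mathsf b(\tilde\rho,\tilde\rho)=K$. A change of basis gives
$$(X^2-Y^2)^2\,\Theta=v(X^2+Y^2-v^2)-XY(K+K')+vKK' .\tag{B.5}$$

### B.3 One exceptional level

Let $3$ be exceptional. Then $\rho_3=(X,Y)$ and $\rho_j=t_j(Y,X)$ for $j\ge4$, with $t_j\neq0$ and $X^2\ne Y^2$. From (B.2) and the symmetry of $V$,
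$$V_{3j}=v/t_j,\qquad V_{jk}=Kt_jt_k\qquad(j,k\ge4)$$
for some constant $K$. For distinct $e,f\ge4$, expansion of the determinants gives
$$[2f|13e]=Yt_f(t_e^2-1)(XY-Kv),\qquad [1f|23e]=Xt_f(t_e^2-1)(XY-Kv).$$
There are three cases.

- If $XY=Kv\ne0$, put $t_1=Y/K$ and $t_2=X/K$. Then $V_{jk}=Kt_jt_k$ and $V_{3j}=v/t_j$ for all $j,k\ne3$. This is type (c).
- If $XY=K=0$, say $Y=0$, the only nonzero couplings join the levels $2$ and $3$ to the others, and $V_{2j}V_{3j}=vX$ for all $j\neq2,3$. This is type (d).
- If $XY\ne Kv$, then all $t_e=\pm1$. The form $\mathsf b$ used in (B.5), with $\rho=\rho_3$, satisfies (B.3) for every $K'$. The coefficient of $K'$ in (B.5) is nonzero, so we can choose $K'$ to satisfy (B.4).

### B.4 No exceptional level

Define $\mathsf b$ by $\mathsf b(\rho_3,\cdot)=\ell_3$ and $\mathsf b(\rho_4,\cdot)=\ell_4$. It is symmetric, because $\ell_3(\rho_4)=V_{34}=\ell_4(\rho_3)$. For $e\ge5$ the forms $\ell_e$ and $\mathsf b(\rho_e,\cdot)$ agree on $\rho_3$ and $\rho_4$, so they are equal. This proves (B.3).

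We have $Q(X,Y)=r(X^2+Y^2)+(p+s)XY$, and $Q\neq0$. Fix distinct $j,k\ge3$. Since $Q(\rho_j)=Q(\rho_k)$, there is a number $\mu$ with
$$X_jY_j-X_kY_k=-r\mu,\qquad X_j^2+Y_j^2-X_k^2-Y_k^2=(p+s)\mu .$$
Put $P=X_j^2-X_k^2$ and $\delta=X_jY_k-X_kY_j$. Then
$$\delta V_{jk}=p(X_j^2X_kY_k-X_k^2X_jY_j)+r(X_j^2Y_k^2-X_k^2Y_j^2)+s(X_jY_jY_k^2-X_kY_kY_j^2).$$
Eliminating $X_k^2$, $X_kY_k$ and $Y_k^2$ gives $\delta V_{jk}=(P-s\mu)Q(\rho_j)=v(P-s\mu)$.

For a third level $e\ge3$, expansion along the first column yields
$$[2e|1jk]=\mathsf b\big(\rho_e,\,(vP-\delta V_{jk},\,-vr\mu)\big)+r\mu X_e=\mu\,\Theta X_e .$$
By symmetry $[1e|2jk]=\mu\Theta Y_e$. Since $\rho_e\ne0$, we get $\mu\Theta=0$.

Suppose that $\Theta\ne0$. Then $\mu=0$ for all pairs, so $(X_j+Y_j)^2$ and $(X_j-Y_j)^2$ are independent of $j$. After sign changes, each $\rho_j$ equals $\rho_3=(X,Y)$ or $\rho_4=\tilde\rho_3$. Each of the two values occurs at least twice, since no level is exceptional. Say $\rho_5=\rho_3$ and $\rho_6=\rho_4$. Then
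$$0=[56|134]=\det\begin{pmatrix}X&K'&v\\Y&v&K\\v&Y&X\end{pmatrix},$$
and this determinant is the right side of (B.5). So $\Theta=0$, a contradiction. This proves (B.4).

### B.5 Normal forms

Assume (B.3) and (B.4).

If $\det\mathsf b=0$, then $r=0$ and exactly one of $p,s$ vanishes, say $s=0$. Put $X_1=1/p$. Then $V_{jk}=pX_jX_k$ and $V_{2j}=v/(pX_j)$ for all $j,k\ne2$. This is type (c).

If $\det\mathsf b\ne0$, let $\rho_1$ and $\rho_2$ be the columns of $\mathsf b^{-1}$. By (B.4) the off-diagonal entry of $\mathsf b^{-1}$ is $v$. It follows that (B.3) holds for all levels, including $1$ and $2$.

The matrix of $Q$ satisfies $\operatorname{tr}(\operatorname{adj}Q\cdot\mathsf b)=0$, and this relation is preserved by linear changes of coordinates. Choose complex linear coordinates $(\xi,\eta)$ in which $Q=v\xi\eta$ or $Q=v\xi^2$.

- If $Q=v\xi\eta$, the relation says that $\mathsf b=\alpha\xi\xi'+\beta\eta\eta'$. Since $\xi_j\eta_j=1$, this is type (a).
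- If $Q=v\xi^2$, it says that $\mathsf b=c\,\xi\xi'+c'(\xi\eta'+\eta\xi')$. Since $\xi_j=\varepsilon_j=\pm1$, this is type (b), with $\zeta_j=c/2+c'\varepsilon_j\eta_j$. ∎

## References

[1] P. Ring and P. Schuck, *The Nuclear Many-Body Problem*, Springer, 1980.

[2] S. Nishiyama and J. da Providência, SO(2N)/U(N) Riccati-Hartree-Bogoliubov equation based on the SO(2N) Lie algebra of the fermion operators, arXiv:1407.1256.

[3] W. T. Reid, *Riccati Differential Equations*, Academic Press, 1972.

[4] S. Berceanu and A. Gheorghe, On equations of motion on compact Hermitian symmetric spaces, J. Math. Phys. **33** (1992) 998–1007; S. Berceanu and L. Boutet de Monvel, Linear dynamical systems, coherent state manifolds, flows, and matrix Riccati equation, J. Math. Phys. **34** (1993) 2353–2371.

[5] R. A. Barankov, L. S. Levitov and B. Z. Spivak, Phys. Rev. Lett. **93** (2004) 160401; arXiv:cond-mat/0312053.

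[6] E. A. Yuzbashyan, B. L. Altshuler, V. B. Kuznetsov and V. Z. Enolskii, Solution for the dynamics of the BCS and central spin problems, J. Phys. A **38** (2005) 7831–7849.

[7] S. Nishiyama and J. da Providência, Algebro-geometric approach to a fermion self-consistent field theory on coset space SU(m+n)/S(U(m)×U(n)), arXiv:2101.00206.

[8] C. V. Kraus and J. I. Cirac, Generalized Hartree-Fock theory for interacting fermions in lattices: numerical methods, New J. Phys. **12** (2010) 113004; M. Kaicher, J. Vovrosh, A. Dauphin and S. B. Jäger, Quantum simulation of general spin-1/2 Hamiltonians with parity-violating fermionic Gaussian states, arXiv:2601.13811.

[9] S. V. Manakov, Note on the integration of Euler's equations of the dynamics of an n-dimensional rigid body, Funct. Anal. Appl. **10** (1976) 328–329; A. S. Mishchenko and A. T. Fomenko, Euler equations on finite-dimensional Lie groups, Math. USSR Izv. **12** (1978) 371–389.

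[10] A. G. Reyman and M. A. Semenov-Tian-Shansky, Reduction of Hamiltonian systems, affine Lie algebras and Lax equations, Invent. Math. **54** (1979) 81–100; M. Adler and P. van Moerbeke, Completely integrable systems, Euclidean Lie algebras, and curves, Adv. Math. **38** (1980) 267–317.

[11] L. Haine, The algebraic complete integrability of geodesic flow on SO(N), Commun. Math. Phys. **94** (1984) 271–287.

[12] I. C. Gohberg and I. A. Feldman, *Convolution Equations and Projection Methods for Their Solution*, AMS, 1974; A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices*, Springer, 1999, Chapter 6.

[13] J. Hadamard, Essai sur l'étude des fonctions données par leur développement de Taylor, J. Math. Pures Appl. (4) **8** (1892) 101–186.

[14] E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. **149** (1982) 1–40.

[15] A. A. Atamuratov, On meromorphic continuation in a fixed direction, Math. Notes **86** (2009) 301–305.
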